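\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{center}
    \Large
    \textbf{The Atlas Model and Its Mean-Field Limit: A Pathwise Proof}
\end{center}
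\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{abstract}
We give a short proof of Jettkant's theorem that the Atlas model converges to the unique solution of a reflected SDE whose expected local time is prescribed. The proof rests on an elementary observation: almost surely, the trajectories of the lowest particle are equicontinuous in the size of the system. The Arzel\`a--Ascoli theorem and the strong law of large numbers then construct the limit and identify it at the same time. We also obtain more than was known. The limiting boundary is a continuous function without any regularity assumption on the initial law, and the lowest particle converges to it locally uniformly, almost surely.
\end{abstract}

\section{Introduction}

Fix $\gamma > 0$. The Atlas model of Fernholz \cite{fernholz} consists of $N$ Brownian particles, of which the lowest is pushed upwards at speed $\gamma N$:
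\begin{equation} \label{eq:ps}
    \d X^{N, i}_t = \gamma N \mathbf{1}_{\{X^{N, i}_t = B^N_t\}} \, \d t + \d W^i_t, \qquad X^{N, i}_0 = \xi_i, \qquad B^N_t = \min_{j \leq N} X^{N, j}_t.
\end{equation}
Here $(\xi_i, W^i)$, $i \geq 1$, are independent copies of a pair $(\xi, W)$, in which $W$ is a Brownian motion independent of $\xi$. Our only assumption is the standing one of Jettkant \cite{jettkant}, namely
\begin{equation} \label{eq:support}
    \pr(\xi \geq 0) = 1 \qquad \text{and} \qquad \pr(\xi \leq \epsilon) > 0 \quad \text{for all } \epsilon > 0.
\end{equation}
We write $Z^i = \xi_i + W^i$ and $Z = \xi + W$. The space $C([0, \infty))$ carries the topology of locally uniform convergence, and for $f \in C([0, \infty))$ we set
\begin{equation*}
    \lvert f\rvert^{\ast}_t = \sup_{0 \leq s \leq t} \lvert f_s\rvert, \qquad \Lambda_t(f) = \sup_{0 \leq s \leq t} (f_s)_+.
\end{equation*}

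The drift in \eqref{eq:ps} is bounded for each $N$. By Girsanov's theorem, there is a weak solution, unique in law, whose law on any bounded time interval is equivalent to that of $(Z^1, \dots, Z^N)$ (see \cite[Section 5.3.B]{ks}). In particular, almost surely, exactly one particle is lowest at almost every time. We place all the systems on one probability space by first sampling $(\xi_i, W^i)_{i \geq 1}$ and then drawing the $N$th system from its conditional law given the first $N$ pairs.

As observed in \cite{jettkant}, each particle is reflected at $B^N$. Indeed, the accumulated drift $L^{N, i} = X^{N, i} - Z^i$ grows only when the nonnegative process $X^{N, i} - B^N$ vanishes. Skorokhod's lemma (Appendix \ref{sec:skorokhod}) and summation of the drifts therefore give, almost surely,
\begin{equation} \label{eq:ps_reflected}
    L^{N, i}_t = \Lambda_t(B^N - Z^i), \qquad \frac{1}{N} \sum_{i = 1}^N L^{N, i}_t = \gamma t, \qquad t \geq 0.
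\end{equation}
These two identities, the continuity of $B^N$, and the bounds $0 \leq B^N_0 \leq \xi_1$ are all that we shall use about the dynamics.

\subsection{The Mean-Field Limit}

Replacing the average in \eqref{eq:ps_reflected} by an expectation leads to the McKean--Vlasov SDE
\begin{equation} \label{eq:mfl}
    X_t = \xi + W_t + L_t, \qquad \ev[L_t] = \gamma t,
\end{equation}
in which $L$ reflects $X$ at an unknown boundary. We recall the two notions of solution introduced in \cite[Definitions 1.1 and 1.3]{jettkant}.

\begin{definition} \label{def:strong}
A \emph{strong solution} of \eqref{eq:mfl} is a function $b \in C([0, \infty))$ such that $\ev[\Lambda_t(b - Z)] = \gamma t$ for all $t \geq 0$.
\end{definition}

At $t = 0$ this condition forces $b_0 \leq \xi$ almost surely. Hence $\Lambda(b - Z)$ is the regulator in the Skorokhod problem for $Z - b$, which is how the definition is phrased in \cite{jettkant}.

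In the second notion the boundary is a measure. Let $\M_1$ be the space of Borel measures $m$ on $[0, \infty) \times \R$ whose first marginal is Lebesgue measure, with the topology of weak convergence on each strip $[0, n] \times \R$, $n \in \N$. A path $f \in C([0, \infty))$ defines the element $\beta[f] = \delta_{f_t}(\d x) \, \d t$ of $\M_1$, and we put $\beta^N = \beta[B^N]$.

By a \emph{set-up} we mean a filtered probability space $(\Omega, \F, \mathbb{F}, \pr)$ on which $\xi$ is $\F_0$-measurable and $W$ is an $\mathbb{F}$-Brownian motion, together with a subfiltration $\mathbb{G} = (\G_t)_{t \geq 0}$ independent of $(\xi, W)$. The filtration generated by $\xi$ and $W$ is denoted by $\mathbb{F}^{\xi, W}$. A \emph{test process} is an integrable, nondecreasing, continuous, $\mathbb{F}^{\xi, W}$-adapted process $\tilde{L}$ with $\ev[\tilde{L}_t] = \gamma t$ for all $t \geq 0$.

\begin{definition} \label{def:generalised}
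On a given set-up, let $L$ be an integrable, nondecreasing, continuous, $\mathbb{F}$-adapted process started from zero, and put $X = Z + L$. Let $\beta$ be a random element of $\M_1$ such that $\beta([0, t] \times A)$ is $\G_t$-measurable for all $t \geq 0$ and Borel sets $A$. The pair $(L, \beta)$ is a \emph{generalised solution} of \eqref{eq:mfl} if the following hold for all $T > 0$ and $\varphi \in C_b([0, \infty) \times \R)$.
\begin{enumerate}[label = (\roman*)]
    \item \label{it:reflection} Almost surely,
    \begin{equation*}
        \ev\biggl[\int_0^T \varphi(t, X_t) \, \d L_t \biggm\vert \G_T\biggr] = \gamma \int_{[0, T] \times \R} \varphi \, \d \beta.
    \end{equation*}
    \item \label{it:minimality} If $\varphi$ is nondecreasing in its second argument and $\tilde{L}$ is a test process, then almost surely
    \begin{equation*}
        \ev\biggl[\int_0^T \varphi(t, X_t) \, \d \tilde{L}_t \biggm\vert \G_T\biggr] \geq \gamma \int_{[0, T] \times \R} \varphi \, \d \beta.
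    \end{equation*}
\end{enumerate}
\end{definition}

We prove the following two theorems for every initial law satisfying \eqref{eq:support}.

\begin{theorem} \label{thm:strong}
McKean--Vlasov SDE \eqref{eq:mfl} has exactly one strong solution $b$. Almost surely, for every $T > 0$,
\begin{equation} \label{eq:convergence}
    \max_{i \leq N} \bigl\lvert L^{N, i} - \Lambda(b - Z^i)\bigr\rvert^{\ast}_T \leq \lvert B^N - b\rvert^{\ast}_T \longrightarrow 0 \qquad \text{as } N \to \infty.
\end{equation}
\end{theorem}

\begin{theorem} \label{thm:generalised}
On every set-up, McKean--Vlasov SDE \eqref{eq:mfl} has an almost surely unique generalised solution, namely $(L, \beta) = (\Lambda(b - Z), \beta[b])$. In particular, $L$ is $\mathbb{F}^{\xi, W}$-adapted and $\beta$ is deterministic. For each $i \in \N$, the sequence $(L^{N, i}, \beta^N)_{N \geq i}$ is tight on $C([0, \infty)) \times \M_1$ and converges weakly to $(L, \beta)$.
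\end{theorem}

Theorem \ref{thm:generalised} contains the convergence and uniqueness theorems \cite[Theorems 1.4 and 1.5]{jettkant}. Theorem \ref{thm:strong} contains the existence theorem \cite[Theorem 1.7]{jettkant}, which assumes in addition that $\xi$ has a c\`adl\`ag density of finite total variation that is positive at the origin.

\subsection{Equicontinuity from the Constraint}

The constraint in \eqref{eq:ps_reflected} says that the total push over a time interval of length $h$ is exactly $\gamma N h$. We use it once as a lower bound and once as an upper bound.

The lower bound stops $B^N$ from falling quickly. After a steep fall, only particles with an unusually large Brownian increment could reach the boundary, and these are too few to receive the required push. It follows that $B^N_t + Kt$ is nondecreasing up to an error $\epsilon$, for some large $K$ independent of $N$.

The upper bound stops $B^N$ from rising quickly. A positive fraction of the free paths $Z^i$ stay within $\epsilon$ of the line $t \mapsto -Kt$. Such a path descends faster than the boundary can, so its particle remains close to the boundary throughout, and $L^{N, i}_t$ is within $2\epsilon$ of $B^N_t + Kt$. But the average of the $L^{N, i}$ over a positive fraction of the particles is Lipschitz, uniformly in $N$.

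\subsection{Related Literature}

The closest work is that of Jettkant \cite{jettkant}. There, tightness of $(L^{N, i}, \beta^N)$ is derived from comparison principles and a change of measure, and the limit points are shown to be generalised solutions. Strong solutions for regular initial laws are constructed separately, by way of the supercooled Stefan problem. That construction combines two auxiliary McKean--Vlasov equations, the existence theory of Baker, Hambly \& Jettkant \cite{bhj}, Schauder's fixed-point theorem, a continuation argument, and a superposition principle. Uniqueness of generalised solutions then follows by approximating the initial law. We owe to \cite{jettkant} the reformulation \eqref{eq:ps_reflected}, the two definitions, and the convexity computation in Proposition \ref{prop:uniqueness}. We give this computation in full; it no longer needs the approximation.

For the Atlas model with infinitely many particles, Cabezas, Dembo, Sarantsev \& Sidoravicius \cite{cdss} obtain a Stefan problem in the limit from homogeneous Poisson initial data. Atar \& Budhiraja \cite{ab} treat general initial profiles $\mu_0$ through a measure-valued boundary. They prove that this boundary is a continuous curve if $\mu_0([0, x]) \geq \lambda x$ for some $\lambda > 0$ and all $x \geq 0$. Under a further domination condition on the initial gaps, they show that the lowest particle converges to it locally uniformly in probability. Those results concern infinite mass, which we do not consider. Tang \& Tsai \cite{tt} prove uniform convergence of the lowest particle in a related model with absorption.

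Two of our ideas have precedents in other problems. Deducing a mean-field limit path by path from the law of large numbers for the driving noise goes back to Tanaka \cite{tanaka}; see also Coghi, Deuschel, Friz \& Maurelli \cite{cdfm}, and Barnes \cite{barnes} for the use of the Skorokhod map when particles are reflected at a common barrier. Secondly, in the inverse first-passage problem, a lower bound on the rate of absorption is known to yield continuity of the boundary; see Chen, Cheng, Chadam \& Saunders \cite[Section 5]{cccs} and Ekstr\"om \& Janson \cite[Theorem 8.2]{ej}. Lemma \ref{lem:one_sided} applies the same principle to reflection, at the level of the finite system.

\subsection{Main Contributions and Structure of the Paper}

The new step is the almost sure compactness of $(B^N)_{N \geq 1}$, proved in Section \ref{sec:finite}. It replaces both the tightness argument and the construction of strong solutions in \cite{jettkant}. To our knowledge, the continuity of the boundary under \eqref{eq:support} alone and the convergence \eqref{eq:convergence} are also new. Section \ref{sec:mfl} identifies the limit points, proves uniqueness, and deduces the two theorems. The auxiliary equations with hitting and local times from \cite{jettkant} play no role here, and we do not revisit the results about them.

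Beyond the facts that led to \eqref{eq:ps_reflected}, we need two classical properties of Brownian motion on $[0, T]$.
\begin{enumerate}[label = (W\arabic*)]
    \item \label{it:holder} The seminorm $\sup_{0 \leq s < t \leq T} \lvert W_t - W_s\rvert/(t - s)^{1/3}$ has finite moments of all orders. This follows from Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{ry}.
    \item \label{it:tube} For all $K \in \R$ and $\epsilon > 0$, we have $\pr(\sup_{t \leq T} \lvert W_t + Kt\rvert \leq \epsilon) > 0$, since Wiener measure has full support among the continuous paths started from zero.
\end{enumerate}

\section{The Finite Atlas Model} \label{sec:finite}

In this section we turn the two bounds on the total push into estimates on $B^N$ that are uniform in $N$.

\subsection{A One-Sided H\"older Estimate}

\begin{lemma} \label{lem:one_sided}
For each $T > 0$ there is an almost surely finite random variable $C_T$ such that
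\begin{equation} \label{eq:one_sided}
    B^N_s - B^N_t \leq C_T (t - s)^{1/4} \qquad \text{for all } N \geq 1 \text{ and } 0 \leq s \leq t \leq T.
\end{equation}
\end{lemma}

\begin{proof}
Let $H_i$ be the $\frac{1}{3}$-H\"older seminorm of $W^i$ on $[0, T]$. By \ref{it:holder} and the strong law of large numbers,
\begin{equation*}
    A = \sup_{N \geq 1} \frac{1}{N} \sum_{i = 1}^N H_i^9
\end{equation*}
is almost surely finite. Put $c = (2A/\gamma)^{1/8}$. Fix $N$ and $0 \leq s < t \leq T$, and write $h = t - s$ and $r = (s + t)/2$. We first show that
\begin{equation} \label{eq:one_step}
    \eta := B^N_s - \max_{r \leq u \leq t} B^N_u \leq c h^{1/4}.
\end{equation}
We may assume $\eta > 0$. Since $L^{N, i}_r \geq B^N_s - Z^i_s$ by \eqref{eq:ps_reflected}, the increment formula \eqref{eq:increment} gives
\begin{align*}
    L^{N, i}_t - L^{N, i}_r &= \sup_{r \leq u \leq t} \bigl(B^N_u - Z^i_u - L^{N, i}_r\bigr)_+ \\
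    &\leq \sup_{r \leq u \leq t} \bigl(B^N_u - B^N_s + W^i_s - W^i_u\bigr)_+ \leq \bigl(H_i h^{1/3} - \eta\bigr)_+ \leq \frac{H_i^9 h^3}{\eta^8}.
\end{align*}
The last step uses $(x - \eta)_+ \leq x^9/\eta^8$ for $x \geq 0$. Averaging over $i \leq N$ and using the constraint in \eqref{eq:ps_reflected}, we get $\gamma h/2 \leq A h^3/\eta^8$. This is \eqref{eq:one_step}, which is also trivially true when $s = t$.

Now keep $t$ fixed and start from $s_0 = s$. By \eqref{eq:one_step}, we can successively choose $s_{k + 1} \in [(s_k + t)/2, t]$ with $B^N_{s_k} - B^N_{s_{k + 1}} \leq c (t - s_k)^{1/4}$. Then $t - s_k \leq 2^{-k} h$, so the continuity of $B^N$ yields
\begin{equation*}
    B^N_s - B^N_t = \sum_{k = 0}^{\infty} \bigl(B^N_{s_k} - B^N_{s_{k + 1}}\bigr) \leq \frac{c}{1 - 2^{-1/4}} \, h^{1/4}. \qedhere
\end{equation*}
\end{proof}

\subsection{Compactness of the Lowest Particle}

\begin{proposition} \label{prop:compact}
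Almost surely, the sequence $(B^N)_{N \geq 1}$ is relatively compact in $C([0, \infty))$.
\end{proposition}

\begin{proof}
For $T$, $K \in \N$ and rational $\epsilon > 0$, define
\begin{equation*}
    I_N = \Bigl\{i \leq N : \sup_{t \leq T} \lvert Z^i_t + Kt\rvert \leq \epsilon\Bigr\}, \qquad p = \pr\Bigl(\sup_{t \leq T} \lvert Z_t + Kt\rvert \leq \epsilon\Bigr).
\end{equation*}
We have $p > 0$ by \eqref{eq:support}, \ref{it:tube}, and the independence of $\xi$ and $W$. Almost surely, $\lvert I_N\rvert/N \to p$ and $C_T < \infty$ for all of the countably many triples $(T, K, \epsilon)$. Fix such an outcome, for which \eqref{eq:ps_reflected} also holds for all $N$. The rest of the proof is deterministic.

Given $T$ and $\epsilon$, choose $K \in \N$ such that $C_T h^{1/4} \leq \epsilon + Kh$ for all $h \geq 0$, and set $g^N_t = B^N_t + Kt$. Lemma \ref{lem:one_sided} shows that $g^N_s \leq g^N_t + \epsilon$ for $s \leq t \leq T$. As $g^N_0 \geq 0$, it follows that
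\begin{equation*}
    g^N_t \leq \Lambda_t(g^N) \leq g^N_t + \epsilon, \qquad t \leq T.
\end{equation*}
For $i \in I_N$, the path $B^N - Z^i$ is within $\epsilon$ of $g^N$ on $[0, T]$. By the Lipschitz bound \eqref{eq:lipschitz}, $L^{N, i} = \Lambda(B^N - Z^i)$ is then within $\epsilon$ of $\Lambda(g^N)$ there. Hence
\begin{equation} \label{eq:tracking}
    \lvert L^{N, i} - g^N\rvert^{\ast}_T \leq 2\epsilon \qquad \text{for all } i \in I_N.
\end{equation}
For $s \leq t \leq T$, we sum over $i \in I_N$ and use that every $L^{N, i}$ is nondecreasing to find
\begin{equation*}
    \lvert I_N\rvert \bigl(\lvert g^N_t - g^N_s\rvert - 4\epsilon\bigr) \leq \sum_{i = 1}^N \bigl(L^{N, i}_t - L^{N, i}_s\bigr) = \gamma N (t - s).
\end{equation*}
For all sufficiently large $N$ we have $\lvert I_N\rvert \geq pN/2$, and therefore
\begin{equation*}
    \lvert B^N_t - B^N_s\rvert \leq 4\epsilon + \Bigl(K + \frac{2\gamma}{p}\Bigr)(t - s), \qquad 0 \leq s \leq t \leq T.
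\end{equation*}
The finitely many remaining paths are uniformly continuous on $[0, T]$. Since $\epsilon$ can be taken arbitrarily small, $(B^N)_{N \geq 1}$ is equicontinuous on $[0, T]$ for every $T$. Finally $0 \leq B^N_0 \leq \xi_1$, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{The Mean-Field Limit of the Atlas Model} \label{sec:mfl}

It remains to show that the limit points of $(B^N)_{N \geq 1}$ solve McKean--Vlasov SDE \eqref{eq:mfl} and that there are no other solutions.

\subsection{Existence of Strong Solutions}

\begin{proposition} \label{prop:limit}
Almost surely, every limit point of $(B^N)_{N \geq 1}$ in $C([0, \infty))$ is a strong solution of \eqref{eq:mfl}. In particular, a strong solution exists.
\end{proposition}

\begin{proof}
For $f \in C([0, \infty))$ and $t \geq 0$, set
\begin{equation*}
    \Phi^N_t(f) = \frac{1}{N} \sum_{i = 1}^N \Lambda_t(f - Z^i), \qquad \Phi_t(f) = \ev[\Lambda_t(f - Z)].
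\end{equation*}
The expectation is finite, because $\xi \geq 0$ implies $\Lambda_t(f - Z) \leq \lvert f\rvert^{\ast}_t + \lvert W\rvert^{\ast}_t$. By the strong law of large numbers, almost surely $\Phi^N_t(f) \to \Phi_t(f)$ for all rational $t \geq 0$ and all polynomials $f$ with rational coefficients. Fix such an outcome, for which \eqref{eq:ps_reflected} also holds for all $N$. The maps $\Phi^N_t$ and $\Phi_t$ are $1$-Lipschitz with respect to $\lvert \cdot\rvert^{\ast}_t$ by \eqref{eq:lipschitz}, so by density the convergence holds for every $f \in C([0, \infty))$. In particular, $f$ may depend on the outcome.

Suppose that $B^{N_k} \to f$. Since \eqref{eq:ps_reflected} says that $\Phi^N_t(B^N) = \gamma t$, we have
\begin{equation*}
    \bigl\lvert \Phi^{N_k}_t(f) - \gamma t\bigr\rvert \leq \lvert f - B^{N_k}\rvert^{\ast}_t \longrightarrow 0.
\end{equation*}
Thus $\Phi_t(f) = \gamma t$ for rational $t \geq 0$, and then for all $t \geq 0$ because $t \mapsto \Phi_t(f)$ is nondecreasing. So $f$ is a strong solution. Limit points exist by Proposition \ref{prop:compact}.
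\end{proof}

\subsection{Uniqueness of Generalised Solutions}

A strong solution is now available for the given initial law, so any generalised solution can be compared with it directly. The computation is adapted from the proof of \cite[Theorem 1.5]{jettkant}.

\begin{proposition} \label{prop:uniqueness}
Let $b$ be a strong solution of \eqref{eq:mfl}. On any set-up, $(\Lambda(b - Z), \beta[b])$ is a generalised solution, and every generalised solution equals it almost surely.
\end{proposition}

\begin{proof}
Put $\bar{L} = \Lambda(b - Z)$ and $\bar{X} = Z + \bar{L}$. Then $\bar{L}$ is a test process, and Skorokhod's lemma gives
\begin{equation} \label{eq:contact}
    \bar{X}_t \geq b_t \quad \text{for all } t, \qquad \bar{X}_t = b_t \quad \text{for } \d \bar{L}\text{-almost all } t.
\end{equation}
Any test process $\tilde{L}$ is independent of $\G_T$, and the random measure $\d \tilde{L}_t$ has mean $\gamma \, \d t$. Hence, for $\varphi \in C_b([0, \infty) \times \R)$,
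\begin{equation*}
    \ev\biggl[\int_0^T \varphi(t, b_t) \, \d \tilde{L}_t \biggm\vert \G_T\biggr] = \gamma \int_0^T \varphi(t, b_t) \, \d t = \gamma \int_{[0, T] \times \R} \varphi \, \d \beta[b].
\end{equation*}
Together with the inequality in \eqref{eq:contact}, this gives Property \ref{it:minimality} for $(\bar{L}, \beta[b])$. Taking $\tilde{L} = \bar{L}$ and using the equality in \eqref{eq:contact} gives Property \ref{it:reflection}.

Now let $(L, \beta)$ be any generalised solution and $X = Z + L$. The function $\varphi(t, x) = \tanh(x - b_t)$ is bounded, continuous, and nondecreasing in $x$. The process $X - \bar{X} = L - \bar{L}$ is continuous, has locally finite variation, and starts from zero. So the chain rule and \eqref{eq:contact} yield
\begin{align*}
    \log\cosh(L_T - \bar{L}_T) &= \int_0^T \tanh(X_t - \bar{X}_t) \, \d L_t - \int_0^T \tanh(X_t - \bar{X}_t) \, \d \bar{L}_t \\
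    &\leq \int_0^T \varphi(t, X_t) \, \d L_t - \int_0^T \varphi(t, X_t) \, \d \bar{L}_t.
\end{align*}
By Properties \ref{it:reflection} and \ref{it:minimality} for $(L, \beta)$, the last line has nonpositive expectation. Since $\log\cosh$ is positive away from zero, $L_T = \bar{L}_T$ almost surely for each $T$. By continuity, $L = \bar{L}$ almost surely.

Property \ref{it:reflection}, applied to both solutions, now shows that the integrals of any given $\varphi \in C_b([0, \infty) \times \R)$ over $[0, T] \times \R$ against $\beta$ and $\beta[b]$ agree almost surely. Letting $T$ range over $\N$ and $\varphi$ over a countable uniformly dense subset of $C_c([0, \infty) \times \R)$, we conclude that $\beta = \beta[b]$ almost surely.
\end{proof}

\subsection{Convergence to the Mean-Field Limit}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Proposition \ref{prop:limit} provides a strong solution $b$. If $b'$ is another, then $\beta[b'] = \beta[b]$ by Proposition \ref{prop:uniqueness}. Hence $b' = b$ almost everywhere, and so everywhere by continuity. By Propositions \ref{prop:compact} and \ref{prop:limit}, the sequence $(B^N)_{N \geq 1}$ is almost surely relatively compact with $b$ as its only limit point, so it converges to $b$. The inequality in \eqref{eq:convergence} follows from \eqref{eq:ps_reflected} and \eqref{eq:lipschitz}.
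\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generalised}]
Existence, uniqueness, and the form of the generalised solution follow from Theorem \ref{thm:strong} and Proposition \ref{prop:uniqueness}. For fixed $i$, the pairs $(Z^i, B^N)$ converge almost surely to $(Z^i, b)$ in the Polish space $C([0, \infty))^2$. They are therefore tight and converge weakly to $(Z, b)$. The map
\begin{equation*}
    C([0, \infty))^2 \to C([0, \infty)) \times \M_1, \qquad (z, f) \mapsto \bigl(\Lambda(f - z), \beta[f]\bigr),
\end{equation*}
is continuous by \eqref{eq:lipschitz} and dominated convergence, and it sends $(Z^i, B^N)$ to $(L^{N, i}, \beta^N)$. Continuous maps preserve tightness and weak convergence, which completes the proof.
\end{proof}

\appendix

\section{The Skorokhod Problem} \label{sec:skorokhod}

We use Skorokhod's lemma \cite[Chapter VI, Lemma 2.1]{ry} in the following form. Let $z$, $f \in C([0, \infty))$ with $z_0 \geq f_0$. There is exactly one continuous nondecreasing function $\ell$ with $\ell_0 = 0$ such that $z + \ell \geq f$ and $\d \ell$ is carried by $\{t : z_t + \ell_t = f_t\}$. It is given by $\ell = \Lambda(f - z)$ and is called the regulator in the Skorokhod problem for $z - f$.

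Two properties of $\Lambda$ follow directly from its definition. For $f$, $g \in C([0, \infty))$ and $0 \leq r \leq t$,
\begin{align}
    \lvert \Lambda(f) - \Lambda(g)\rvert^{\ast}_t &\leq \lvert f - g\rvert^{\ast}_t, \label{eq:lipschitz} \\
    \Lambda_t(f) - \Lambda_r(f) &= \sup_{r \leq u \leq t} \bigl(f_u - \Lambda_r(f)\bigr)_+. \label{eq:increment}
\end{align}

\end{document}
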